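# Pressure-robust Stokes elements on curved domains in two and three dimensions: any order, no penalty, optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Liu proved the pressure-robust energy error bound $Ch^2\|u\|_{H^5}$ for a Fortin–Soulie element on curved planar domains, and left the three-dimensional case open. We construct curved elements of every order $k\ge2$ in dimensions two and three that satisfy
$$\|u-u_h\|_{L^2}+h\|\nabla_h(u-u_h)\|_{L^2}\le Ch^{k+1}\|u\|_{H^{k+1}}.$$
The bilinear forms contain no face or penalty terms. The construction covers the Fortin–Soulie element and Fortin's tetrahedral element without enrichment. It also gives $H^1$-conforming, exactly divergence-free elements on curved tetrahedral meshes.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected domain with smooth boundary. We consider
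$$-\nu\Delta u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
For $f\in L^2(\Omega)^d$ and $p$ of mean zero, one has $\nu\|u\|_{H^2}+\|p\|_{H^1}\le C\|f\|_{L^2}$ [6]. A method is *pressure-robust* if adding a gradient to $f$ does not change the discrete velocity.

### Known results

In two dimensions, Neilan and Otus [14] combined the Piola transform with the quadratic Scott–Vogelius pair to obtain a divergence-free, pressure-robust isoparametric method. They later gave an $H^1$-conforming version [15]. Durst and Neilan [2] treated arbitrary degree in two dimensions, including $L^2$ estimates, using Gauss–Lobatto nodes on edges.

Chen and Liu [1, Theorem 5.5] treated the Fortin–Soulie element with a Raviart–Thomas reconstruction. They proved
$$\|\nabla_h(u-u_h)\|_{L^2(\Omega_h)}\le Ch^2\|u\|_{H^5(\Omega)}\qquad\text{for } d=2,\ (u,p)\in H^5\times H^3 .$$
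Their discrete load is defined for $f\in H^2$. They point to the extension to Fortin's three-dimensional element [5] as unresolved, the obstacle being the lack of a suitable quadrature rule on faces.

In three dimensions, Li, Su, Zhang and Zheng [12] obtained divergence-free velocities and optimal energy estimates of any order on quasi-uniform curved meshes. Their method is $H(\operatorname{div})$-conforming, needs a sufficiently large interior penalty, and uses an extension of $f$.

### What is new

Theorem 1 below gives the following.

1. **Three dimensions.** Fortin's element extends to curved domains with optimal order and pressure-robustness. Its shape functions are the Piola-mapped quadratics.
2. **Optimal regularity.** The hypothesis $H^5\times H^3$ is lowered to $H^3\times H^1$, as on polytopes. The method is defined and converges for every $f\in L^2$.
3. **Any order and $L^2$ estimates.** Optimal pressure-independent energy and $L^2$ bounds hold for all $k\ge2$, on shape-regular meshes.
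4. **Conforming elements.** For $k\ge d$ we obtain $H^1_0$-conforming, exactly divergence-free velocities.

To my knowledge, no penalty-free, divergence-free method of optimal order $k\ge 2$ was previously known on isoparametric tetrahedral meshes.

For the nonconforming elements, we replace continuity at quadrature nodes by continuity of moments taken in a frame adapted to the curved face. This frame differs from a constant one by $O(h)$. Replacing a trace by its projection onto $P_{k-1}$ therefore changes these moments only by $O(h^{k+1})$, and the projection is the same from both sides of the face.

We borrow the Piola framework from [14] and the reconstruction of test functions from [13, 1]. The conforming construction follows the idea of local corrections in [8, 15]. The principle that the load transfer should map gradients to gradients appears in [14] and [10, Remark 5.6].

## 2. The method and the main theorem

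Fix $k\ge2$. We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $\Omega$, $k$, shape regularity and the constants in the geometric assumptions. The mesh size $h$ is always below a threshold depending on the same quantities. Integrals are evaluated exactly.

### 2.1 Geometry

Let $\mathcal K$ be a conforming shape-regular simplicial mesh of a polytope $D=D_h$, with element diameters $h_K\le h$. We make the standard isoparametric assumptions.

**(G1)** $G:\overline D\to\overline\Omega_h$ is a bi-Lipschitz map that fixes the vertices. On each $K$ it is a polynomial of degree at most $k$, with $\|G\|_{W^{k,\infty}(K)}\lesssim1$.

**(G2)** There is a bijection $\Theta:\Omega_h\to\Omega$ with
$$\|\Theta-\mathrm{id}\|_{L^\infty}+h\operatorname{Lip}(\Theta-\mathrm{id})\lesssim h^{k+1}.\tag{1}$$

These hold when $G$ interpolates a piecewise regular exact parametrization of $\Omega$; see [11] and [12, §2.1].

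Put $B=\det(DG)\,DG^{-1}$. The identity is the linear interpolant of $G$, so
$$\|DG-I\|_{L^\infty(K)}+\|B-I\|_{L^\infty(K)}\lesssim h_K.\tag{2}$$
The elementwise derivatives of $B$ and $B^{-1}$ of any fixed order are uniformly bounded.

For a field $v$ on $\Omega_h$, let $\hat v=B\,(v\circ G)$ be its Piola pullback. Then $\operatorname{div}_h\hat v=\det(DG)\,(\operatorname{div}_hv)\circ G$, and
$$(q,\operatorname{div}_hv)=(q\circ G,\operatorname{div}_h\hat v),\qquad (g,v)=(DG^T(g\circ G),\hat v).\tag{3}$$

**Notation.** The symbols $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_{1,h}$ denote the $L^2$ product, the $L^2$ norm and the broken $H^1$ norm, on $\Omega_h$ or $D$ as appropriate. We write $\|\cdot\|_S$, $\|\cdot\|_{j,S}$ and $\|\cdot\|_j$ for the norms of $L^2(S)$, $H^j(S)$ and $H^j(\mathbb R^d)$. Unless stated otherwise, functions on $\Omega$ are extended by Stein's operator and keep their names.

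Each face $F$ of $\mathcal K$ has a unit normal $n=n_F$ and a diameter $h_F$. The jump $[\cdot]$ is the trace on boundary faces. The operator $\Pi_j$ is the $L^2$ projection onto $P_j$ on a simplex, and $\Pi_F$ is the $L^2$ projection onto $P_{k-1}(F)^d$. On $K\supset F$, $\lambda_F$ is the barycentric coordinate vanishing on $F$, and $b_F$ is the product of the other $d$ coordinates. Finally, $\mathsf h|_K=h_K$.

### 2.2 Three affine families

In the two nonconforming families,
$$\tilde V_h=\{\tilde v:\ \tilde v|_K\in W(K)\ \forall K,\quad \Pi_F[\tilde v]=0\ \forall F\},$$
and $\tilde Q_h$ is the space of discontinuous piecewise polynomials of degree at most $k-1$.

**Family I** ($k=2$). Here $W(K)=P_2^d$. These are the elements of Fortin and Soulie [4] for $d=2$ and of Fortin [5] for $d=3$.

**Family II** ($k\ge2$). Here $W(K)$ is spanned by $P_k^d$ and the divergence-free fields
$$\frac{(\partial_n\zeta)\,t-(\partial_t\zeta)\,n}{\partial_n\lambda_F},\qquad \zeta=\lambda_Fb_F^2\,q.\tag{4}$$
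In (4), $F\subset\partial K$, $t$ is a constant vector tangent to $F$, and $q\in P_{k-1}(F)$ is extended constantly along $n$. Enrichments of this kind are known from the Brinkman problem [7].

**Family III** ($k\ge d$). This is the Scott–Vogelius pair on the Alfeld split, which divides each $K$ into $d+1$ simplices at its barycentre. The space $\tilde V_h\subset H^1_0(D)^d$ is continuous piecewise $P_k$, and $\tilde Q_h$ is discontinuous piecewise $P_{k-1}$, both on the split mesh. For this family, $\|\cdot\|_{j,K}$ is the broken norm on the split of $K$.

In all cases, $\Pi$ is the $L^2$ projection onto $\tilde Q_h$, and $\tilde Q_h^0=\tilde Q_h\cap L^2_0(D)$.

We use the following result of Guzmán and Neilan [8, Theorem 3.1]. Let $m\ge1$, and let $g\in L^2_0(K)$ be piecewise $P_{m-1}$ on the Alfeld split of $K$. Then there is a piecewise $P_m$ field $S_Kg\in H^1_0(K)^d$ with
$$\operatorname{div}S_Kg=g,\qquad \|\nabla S_Kg\|_K\lesssim\|g\|_K.$$
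We take $m=k+(d-1)(k-1)$ and choose the solution of least seminorm, so that $S_K$ is linear.

### 2.3 The curved spaces

To each $\tilde v\in\tilde V_h$ we assign a field $\hat v$, element by element.

**Families I and II.** For $F\subset\partial K$ put
$$A_F=DG\,(I-nn^T)+B^Tnn^T,\qquad X_F=\{y\in P_{k-1}(F)^d:\ (I-nn^T)y\in P_{k-2}(F)^d\}.$$
The vector $B^Tn=\operatorname{cof}(DG)\,n$ involves only derivatives of $G$ tangential to $F$. Hence $A_F$ is single-valued on $F$. On $K$ it equals $I+O(h_K)$ and has bounded derivatives.

Let $\hat v|_K\in W(K)$ minimize $\|\hat v-B\tilde v\|_K$ subject to
$$\int_FB^{-1}\hat v\cdot A_Fy=\int_F\Pi_F\tilde v\cdot A_Fy\qquad\forall y\in X_F,\ \forall F\subset\partial K.\tag{5}$$
Lemma 3 shows that these constraints can be met.

**Family III.** Put
$$\hat v|_K=B\tilde v-S_K(1-\Pi)\operatorname{div}(B\tilde v).\tag{6}$$
The argument of $S_K$ has mean zero on $K$ and piecewise degree at most $m-1$.

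In all cases, set $v=(B^{-1}\hat v)\circ G^{-1}$ and
$$V_h=\{v:\tilde v\in\tilde V_h\},\qquad Q_h=\{q\circ G^{-1}:q\in\tilde Q_h^0\}.$$
The map $\tilde v\mapsto v$ is linear and local, and it is the identity on elements where $G=\mathrm{id}$. By (14) below it is injective. Thus the curved method has the same unknowns and element connectivity as the affine one.

### 2.4 The load

In families I and II, define $Rv$ by letting $\widehat{Rv}$ be the elementwise canonical interpolant of $\hat v$ in $RT_{k-1}=P_{k-1}^d+xP_{k-1}$. This interpolant preserves normal face moments of degree at most $k-1$ and interior moments of degree at most $k-2$. In family III, put $Rv=v$.

Let $\Psi:\Omega_h\to\Omega$ be any map that satisfies (1). It need not be onto. Put
$$\Psi^*f=D\Psi^T\,(f\circ\Psi).$$

One may take $\Psi=\Theta$, or $\Psi=\mathrm{id}$ if $\Omega_h\subset\Omega$. In general, no exact parametrization is needed: one can use a shrinking map as in [3],
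$$\Psi=\mathrm{id}+\kappa h^{k+1}X.\tag{7}$$
Here $X\in C_c^\infty(\mathbb R^d)^d$ points strictly inward on $\partial\Omega$, and $\kappa$ is a large constant. Indeed, the signed distance to $\partial\Omega$, taken negative inside, is at most $Ch^{k+1}$ on $\Omega_h$. Near $\partial\Omega$, the map (7) lowers it by at least $c\kappa h^{k+1}$.

The method is to find $(u_h,p_h)\in V_h\times Q_h$ such that
$$\nu(\nabla_hu_h,\nabla_hv)-(p_h,\operatorname{div}_hv)=(\Psi^*f,Rv),\qquad (q,\operatorname{div}_hu_h)=0\tag{8}$$
for all $(v,q)\in V_h\times Q_h$.

**Theorem 1.** *Let $d\in\{2,3\}$, assume (G1) and (G2), and take any of the three families. For every $f\in L^2(\Omega)^d$, problem (8) has a unique solution, and the following hold.*

*(a) $\operatorname{div}_hu_h=0$. The velocity $u_h$ is unchanged if $f$ is replaced by $f+\nabla\varphi$ with $\varphi\in H^1(\Omega)$. In family III, $u_h\in H^1_0(\Omega_h)^d$.*

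*(b) If $s\in\{1,\dots,k\}$ and $u\in H^{s+1}(\Omega)^d$, then*
$$\|u-u_h\|+h\|\nabla_h(u-u_h)\|\lesssim h^{s+1}\|u\|_{H^{s+1}(\Omega)}.$$

*(c) If in addition $p\in H^s(\Omega)$, then*
$$\inf_{c\in\mathbb R}\|p-p_h-c\|\lesssim h^s\big(\nu\|u\|_{H^{s+1}(\Omega)}+\|p\|_{H^s(\Omega)}\big).$$

## 3. Properties of the spaces

We use standard trace, inverse and polynomial approximation estimates on shape-regular simplices without comment.

**Lemma 2 (affine liftings).**

*(a) In families I and II, let $r=(r_F)\in\prod_{F\subset\partial K}X_F$. There is $Lr\in W(K)$, linear in $r$, such that*
$$\int_F(Lr-r_F)\cdot y=0\quad\forall y\in X_F,\ \forall F\subset\partial K,\qquad \|Lr\|_K\lesssim h_K^{1/2}\|r\|_{\partial K}.$$

*(b) In all families, for each $w\in H^1_0(D)^d$ there is $\tilde v\in\tilde V_h$ with $\operatorname{div}_h\tilde v=\Pi\operatorname{div}w$ and $\|\tilde v\|_{1,h}\lesssim\|w\|_{1,D}$.*

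*Proof.* For family I we use two classical functions; compare [4, 5, 16]. Let
$$\phi(\tau)=1-6\tau+6\tau^2\quad(d=2),\qquad \phi(\tau)=1-8\tau+10\tau^2\quad(d=3).$$
Then $\phi$ is orthogonal to $P_1$ on $(0,1)$ with weight $(1-\tau)^{d-2}$. On a face $F'\ne F$, the slice $\{\lambda_F=\tau\}$ has measure proportional to $(1-\tau)^{d-2}$. The mean of an affine function over this slice is affine in $\tau$. Hence $\phi(\lambda_F)$ equals $1$ on $F$ and is orthogonal to $P_1$ on every other face.

Next let $\beta=2-(d+1)\sum_F\lambda_F^2$. On each face, $\beta$ has mean zero and is symmetric in the vertices, so it is orthogonal to $P_1$. Its Hessian is definite. Therefore $c\mapsto\operatorname{div}(\beta c)$ is injective from $\mathbb R^d$ to $P_1(K)\cap L^2_0(K)$, and it is onto by dimension.

For family II, the field (4) has trace $b_F^2qt$ on $F$ and vanishes on the other faces. The map $q\mapsto\Pi_F(b_F^2q)$ is an automorphism of $P_{k-1}(F)$. So these fields adjust all tangential moments of degree at most $k-1$ arbitrarily, without changing normal traces or the divergence.

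(a) Take the $RT_{k-1}$ field with normal traces $r_F\cdot n$ and zero interior moments. Correct its tangential moments with the fields $\phi(\lambda_F)t$, $t\perp n_F$, in family I, and with the fields (4) in family II. Neither correction changes the normal moments of degree at most $k-1$. The bound follows by scaling.

(b) For each interior face $F$ there is $\varphi_F\in\tilde V_h$ supported on the two adjacent elements, with $\|\varphi_F\|_{L^\infty}\lesssim1$, flux $|F|$ through $F$, and zero flux through all other faces:

- in family I, take $\phi(\lambda_F)n_F$;
- in family II, take the $RT_0$ basis function and remove its tangential moments with (4);
- in family III, take a multiple of $b_Fn_F$.

Let $w_1\in H^1_0(D)^d$ be the piecewise linear Scott–Zhang interpolant of $w$, and put
$$\tilde v_1=w_1+\sum_F\Big(\frac1{|F|}\int_F(w-w_1)\cdot n_F\Big)\varphi_F .$$
Then $\|\tilde v_1\|_{1,h}\lesssim\|w\|_{1,D}$, and $g=\Pi\operatorname{div}w-\operatorname{div}_h\tilde v_1$ has mean zero on every $K$.

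For each $K$ there is $\varphi_K\in\tilde V_h$ supported in $K$, with $\operatorname{div}\varphi_K=g|_K$ and $\|\varphi_K\|_{1,K}\lesssim\|g\|_K$. In family I it is $\beta c$. In family II it is an $RT_{k-1}$ field with zero normal trace, with its tangential moments removed. In family III it is given by [8, Theorem 3.1] in degree $k$. Take $\tilde v=\tilde v_1+\sum_K\varphi_K$. ∎

From now on we write
$$v\circ G=\tilde v+\delta,\qquad \delta=B^{-1}(\hat v-B\tilde v).$$
Since $B\delta$ is a piecewise polynomial of bounded degree, $\delta$ satisfies the usual inverse and discrete trace inequalities.

**Lemma 3 (transfer to the curved mesh).** *The field $\hat v$ is well defined, $\operatorname{div}_h\hat v\in\tilde Q_h^0$, and*
$$\|\delta\|_K\lesssim h_K^{j+1}\|\tilde v\|_{j,K}\qquad(1\le j\le k),\tag{9}$$
$$\int_F[v\circ G]\cdot A_Fy=0\qquad\forall y\in X_F,\ \forall F.\tag{10}$$
*In family III, $V_h\subset H^1_0(\Omega_h)^d$. In all families, $Rv\in H_0(\operatorname{div};\Omega_h)$ and $\operatorname{div}Rv=\operatorname{div}_hv$.*

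*Proof.* Work on $K$, or on each of its sub-simplices in family III. Put
$$q=\Pi_{j-1}\tilde v,\qquad w_0=\tilde v-q+\Pi_k(Bq).$$
Then $w_0\in W(K)$ in families I and II, and $w_0\in P_k^d$ on each sub-simplex in family III. We have
$$w_0-B\tilde v=(I-B)(\tilde v-q)-(1-\Pi_k)(Bq).$$
Moreover $\|\tilde v-q\|_K\lesssim h_K^j\|\tilde v\|_{j,K}$ and $\|Bq\|_{k+1,K}\lesssim\|q\|_{j-1,K}\lesssim\|\tilde v\|_{j,K}$. With (2), this gives
$$\|w_0-B\tilde v\|_K\lesssim h_K^{j+1}\|\tilde v\|_{j,K}.\tag{11}$$

*Family III.* Since $\operatorname{div}w_0$ is piecewise $P_{k-1}$, Poincaré's inequality and an inverse estimate give
$$\|\delta\|_K\lesssim h_K\|(1-\Pi)\operatorname{div}(B\tilde v)\|_K\lesssim\|B\tilde v-w_0\|_K.$$
This proves (9). Also $\delta|_K\in H^1_0(K)^d$, so $v\circ G\in H^1_0(D)^d$ and (10) holds. By (6), $\operatorname{div}\hat v=\Pi\operatorname{div}(B\tilde v)$.

*Families I and II.* Equip $Y=\prod_{F\subset\partial K}X_F$ with the $L^2(\partial K)$ norm. Define $T:W(K)\to Y$ by
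$$\int_FTw\cdot y=\int_FB^{-1}w\cdot A_Fy\qquad\forall y\in X_F.$$
Lemma 2(a) and (2) give
$$\|TLr-r\|_{\partial K}\lesssim h_K\|Lr\|_{\partial K}\lesssim h_K\|r\|_{\partial K}.$$
So $T$ has the right inverse $L(TL)^{-1}$, of norm $\lesssim h_K^{1/2}$. In particular, (5) is solvable.

Let $r\in Y$ represent the residual of $w_0$ in (5). We have $\Pi_Fq=q$, and $(1-\Pi_F)\tilde v$ is orthogonal to $X_F$. Therefore
$$\int_Fr\cdot y=\int_FB^{-1}(w_0-B\tilde v)\cdot A_Fy+\int_F(1-\Pi_F)(\tilde v-q)\cdot(A_F-I)y .$$
By (11) and $A_F-I=O(h_K)$, we get $\|r\|_{\partial K}\lesssim h_K^{j+1/2}\|\tilde v\|_{j,K}$. Thus $w_0-L(TL)^{-1}r$ satisfies (5) and obeys the bound (11). The minimizer $\hat v$ is at least as close to $B\tilde v$, which proves (9).

The right side of (5) is single-valued on interior faces and vanishes on boundary faces. This gives (10). Taking $y=\chi n$ with $\chi\in P_{k-1}(F)$ yields $\int_F[\hat v\cdot n]\chi=0$. Hence $\widehat{Rv}\in H_0(\operatorname{div};D)$. Since $\operatorname{div}W(K)\subset P_{k-1}$, we also have $\operatorname{div}\widehat{Rv}=\Pi\operatorname{div}_h\hat v=\operatorname{div}_h\hat v$.

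In all families, $\operatorname{div}_h\hat v$ is thus the divergence of a field in $H_0(\operatorname{div};D)$, so it has mean zero. ∎

Let $|w|_*^2=\sum_Fh_F^{-1}\|[w]\|_F^2$. Nodal averaging [9] maps a piecewise polynomial $w$ on $\mathcal K$ to a continuous piecewise polynomial $w^c\in H^1_0(D)^d$ of the same degree, with
$$\|\mathsf h^{-1}(w-w^c)\|+\|\nabla_h(w-w^c)\|\lesssim|w|_*.\tag{12}$$
For $\tilde v$ in family III we simply put $\tilde v^c=\tilde v$. The jumps of any $\tilde v\in\tilde V_h$ have mean zero, so the trace and Poincaré inequalities give
$$|\tilde v|_*\lesssim\|\nabla_h(\tilde v-w)\|\qquad\forall w\in H^1_0(D)^d.\tag{13}$$

From (12), (13) and Friedrichs' inequality we get $\|\tilde v\|_{1,h}\lesssim\|\nabla_h\tilde v\|$. By (9), $\|\delta\|_{1,h}\lesssim\|\mathsf h^{-1}\delta\|\lesssim h\|\tilde v\|_{1,h}$. Hence
$$\|\nabla_hv\|\simeq\|v\|_{1,h}\simeq\|\tilde v\|_{1,h}.\tag{14}$$

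Two quantities will control the consistency errors:
$$\mu(v)=|\tilde v|_*+\|\mathsf h^{-1}\delta\|,\qquad \rho(v)=|\tilde v|_*+\Big(\sum_Kh_K^2\|\tilde v\|_{2,K}^2\Big)^{1/2}+h\|\tilde v\|_{1,h}.$$
By (9) with $j=2$, (13) and inverse estimates,
$$\|\mathsf h^{-1}\delta\|\lesssim h\rho(v),\qquad \mu(v)\lesssim\rho(v)\lesssim\|v\|_{1,h}.\tag{15}$$
By (12), the field $v^c=\tilde v^c\circ G^{-1}\in H^1_0(\Omega_h)^d$ satisfies
$$h^{-1}\|v-v^c\|+\|v-v^c\|_{1,h}\lesssim\mu(v).\tag{16}$$

**Lemma 4 (inf-sup stability).** *For each $q\in\tilde Q_h^0$ there is $v\in V_h$ with $\operatorname{div}_h\hat v=q$ and $\|v\|_{1,h}\lesssim\|q\|$.*

*Proof.* The map $H=\Theta\circ G:D\to\Omega$ is bi-Lipschitz, and $DH=I+O(h)$. The function $(q/\det DH)\circ H^{-1}$ lies in $L^2_0(\Omega)$. It is therefore the divergence of some $w\in H^1_0(\Omega)^d$ with $\|w\|_{1,\Omega}\lesssim\|q\|$ [6]. Then $w\circ H\in H^1_0(D)^d$ and $\|\operatorname{div}(w\circ H)-q\|\lesssim h\|q\|$. Lemma 2(b) gives $\tilde v\in\tilde V_h$ with
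$$\|\tilde v\|_{1,h}\lesssim\|q\|,\qquad\|\operatorname{div}_h\tilde v-q\|\lesssim h\|q\|.$$

By the Piola identity, $\operatorname{div}(B\tilde v)=\sum_{i,l}B_{il}\,\partial_i\tilde v_l$ on each element. So (2) and (9) give $\|\operatorname{div}_h(\hat v-\tilde v)\|\lesssim h\|q\|$. For small $h$, the residual $q-\operatorname{div}_h\hat v\in\tilde Q_h^0$ has norm at most $\|q\|/2$. Repeat the construction on the residual and sum the geometric series. ∎

## 4. Approximation

Let $\Phi\in\{\Theta,\Psi\}$. Extend $\Phi-\mathrm{id}$ to $\mathbb R^d$ componentwise, by Lipschitz extension and truncation, so that (1) still holds. The maps $\Phi_t=\mathrm{id}+t(\Phi-\mathrm{id})$, $0\le t\le1$, are then bi-Lipschitz bijections of $\mathbb R^d$ with Jacobian determinant $1+O(h^k)$. The identity
$$w\circ\Phi-w=\int_0^1(\nabla w\circ\Phi_t)(\Phi-\mathrm{id})\,dt$$
and the chain rule give
$$\|w\circ\Phi-w\|_0\lesssim h^{k+1}\|w\|_1,\qquad\|w\circ\Phi-w\|_1\lesssim h^k\|w\|_2.\tag{17}$$

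The set $\Omega\triangle\Omega_h$ lies within distance $Ch^{k+1}$ of $\partial\Omega$. Integrating the trace inequality over parallel surfaces gives
$$\|w\|_{\Omega\triangle\Omega_h}\lesssim h^{(k+1)/2}\|w\|_1.\tag{18}$$
If $\operatorname{div}u=0$ in $\Omega$, then $(\operatorname{div}u)\circ\Theta=0$ on $\Omega_h$, and (17) gives
$$\|\operatorname{div}u\|_{\Omega_h}\lesssim h^{k+1}\|u\|_2.\tag{19}$$

Put $Z_h=\{v\in V_h:\operatorname{div}_hv=0\}$.

**Lemma 5.** *Let $1\le s\le k$, and let $u\in H^{s+1}(\Omega)^d\cap H^1_0(\Omega)^d$ be divergence-free.*

*(a) Every $v\in V_h$ satisfies*
$$\mu(v)\lesssim\|u-v\|_{1,h}+h^s\|u\|_{s+1},\qquad\rho(v)\lesssim\|u-v\|_{1,h}+h\|u\|_2.$$

*(b) There is $v\in Z_h$ with $\|u-v\|_{1,h}\lesssim h^s\|u\|_{s+1}$.*

*Proof.* Put $U=u\circ G$ and $U_0=u\circ\Theta\circ G\in H^1_0(D)^d$. By (17), $\|U-U_0\|_{1,D}\lesssim h^k\|u\|_2$.

For $1\le j\le s+1$, an inverse estimate applied to $\tilde v-\Pi_{j-1}U$ gives
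$$h_K^{j-1}\|\tilde v\|_{j,K}\lesssim\|U-\tilde v\|_{1,K}+h_K^{j-1}\|U\|_{j,K}.\tag{20}$$
Combining this with (9) for $j=s$, we obtain
$$\|\delta\|_{1,h}\lesssim\|\mathsf h^{-1}\delta\|\lesssim h\|U-\tilde v\|_{1,h}+h^s\|u\|_s.\tag{21}$$

(a) Write $U-\tilde v=(u-v)\circ G+\delta$ and absorb the first term on the right of (21). This gives
$$\|U-\tilde v\|_{1,h}\lesssim\|u-v\|_{1,h}+h^s\|u\|_s.$$
The bound for $\mu$ follows from (21) and from (13) with $w=U_0$. The bound for $\rho$ follows from the case $s=1$ together with (20) for $j=2$.

(b) Let $y=\Pi_kU_0$ on each $K$. Since $U_0-y=(1-\Pi_k)(U_0-\Pi_kU)$,
$$\|\mathsf h^{-1}(U_0-y)\|+\|\nabla_h(U_0-y)\|\lesssim\|\nabla_h(U_0-\Pi_kU)\|\lesssim h^s\|u\|_{s+1}.$$
By the trace inequality, $|y|_*=|y-U_0|_*$ obeys the same bound.

The continuous piecewise $P_k$ field $\tilde v=y^c$ belongs to $\tilde V_h$ in all three families. By (12) and (21), the corresponding $v$ satisfies $\|u-v\|_{1,h}\lesssim h^s\|u\|_{s+1}$. By (19), $\|\operatorname{div}_h\hat v\|$ obeys the same bound. Subtract from $v$ the field given by Lemma 4 for $q=\operatorname{div}_h\hat v$. ∎

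## 5. Consistency

For a matrix field $\sigma\in H^1(\mathbb R^d)^{d\times d}$, put
$$\mathcal J(\sigma,v)=(\sigma,\nabla_hv)+(\operatorname{div}\sigma,v).$$

**Lemma 6 (face terms).** *For $v\in V_h$ and $1\le s\le k$,*
$$|\mathcal J(\sigma,v)|\lesssim h^s\|\sigma\|_s\,\rho(v),\qquad|\mathcal J(\sigma,v)|\lesssim h\|\sigma\|_1\,\mu(v).$$

*Proof.* In family III, $\mathcal J(\sigma,v)=0$. In the other families, elementwise integration by parts and a change of variables give
$$\mathcal J(\sigma,v)=\sum_F\int_F\tau_F\cdot[v\circ G],\qquad\tau_F=(\sigma\circ G)B^Tn_F.$$

Fix $F$ and an adjacent element $K$. Regard $\tau_F$ and $A_F$ as functions on $K$, and set
$$y=\Pi_{k-2}(A_F^{-1}\tau_F),\qquad\theta=\tau_F-A_Fy,\qquad \ell=\min(s,k-1)\ge1.$$
Then $y|_F\in X_F$. Since $\Pi_{k-2}$ is stable in $H^s(K)$, we have $\|\theta\|_{s,K}\lesssim\|\sigma\|_{s,G(K)}$. Approximation by $P_{k-2}$ and by $P_{k-1}$, respectively, gives
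$$\|\theta\|_F\lesssim h_K^{\ell-1/2}\|\sigma\|_{s,G(K)},\qquad\|(1-\Pi_F)\theta\|_F\lesssim h_K^{s-1/2}\|\sigma\|_{s,G(K)}.$$

By (10) and $\Pi_F[\tilde v]=0$,
$$\int_F\tau_F\cdot[v\circ G]=\int_F\theta\cdot[\tilde v+\delta]=\int_F(1-\Pi_F)\theta\cdot[\tilde v]+\int_F\theta\cdot[\delta].$$
Sum over $F$ and use the discrete trace inequality for $\delta$:
$$|\mathcal J(\sigma,v)|\lesssim\|\sigma\|_s\big(h^s|\tilde v|_*+h^\ell\|\mathsf h^{-1}\delta\|\big).$$
The first claim follows from (15), because $\ell+1\ge s$. The second is the case $s=\ell=1$. ∎

**Lemma 7 (load terms).** *For $v\in V_h$, $1\le s\le k$ and $g\in H^{s-1}(\mathbb R^d)^d$,*
$$|(g,v-Rv)|+|(\Psi^*g-g,Rv)|\lesssim h^s\|g\|_{s-1}\,\rho(v).$$

*Proof.* The first term vanishes in family III. In the other families, $RT_{k-1}\supset P_1^d$, so (9) and an inverse estimate give
$$\|\hat v-\widehat{Rv}\|_K\lesssim h_K^2\|\hat v\|_{2,K}\lesssim h_K^2\|\tilde v\|_{2,K}.$$
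Hence, in all families,
$$\|v-Rv\|\lesssim h\rho(v).\tag{22}$$
The difference $\hat v-\widehat{Rv}$ is orthogonal to $P_{k-2}^d$ on each element. By (3),
$$|(g,v-Rv)|=\big|\big((1-\Pi_{k-2})(DG^T(g\circ G)),\ \hat v-\widehat{Rv}\big)\big|\lesssim h^{s-1}\|g\|_{s-1}\,h\rho(v).$$

For the second term, first let $s\ge2$. With $\psi=\Psi-\mathrm{id}$,
$$\Psi^*g-g=D\Psi^T(g\circ\Psi-g)-(Dg)^T\psi+\nabla(\psi\cdot g).$$
Test with $w\in H_0(\operatorname{div};\Omega_h)$ and integrate the last term by parts. By (1) and (17),
$$|(\Psi^*g-g,w)|\lesssim h^{k+1}\|g\|_1\big(\|w\|+\|\operatorname{div}w\|\big).\tag{23}$$
For $w=Rv$, the right side is $\lesssim h^{k+1}\|g\|_1\|v\|_{1,h}\lesssim h^k\|g\|_1\rho(v)$.

Now let $s=1$. By (15), (16) and (22), $\|Rv-v^c\|\lesssim h\rho(v)$. Since $\|\Psi^*g\|\lesssim\|g\|_0$, it suffices to treat $v^c$ in place of $Rv$. Extend $v^c$ by zero. A change of variables gives
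$$(\Psi^*g-g,v^c)=\int_{\mathbb R^d}(g\circ\Psi)\cdot\big(D\Psi\,v^c-\det(D\Psi)\,v^c\circ\Psi\big).$$
By (1) and (17), its modulus is $\lesssim h^k\|g\|_0\|v^c\|_1\lesssim h^{k-1}\|g\|_0\,\rho(v)$. This suffices because $k\ge2$. ∎

## 6. Proof of Theorem 1

**Well-posedness and part (a).** The norm equivalence (14) gives coercivity. Lemma 4 and (3) give the inf-sup condition. Hence (8) has a unique solution. Testing with $q=(\operatorname{div}_h\hat u_h)\circ G^{-1}\in Q_h$ shows that $u_h\in Z_h$. Conformity in family III is part of Lemma 3.

For $\varphi\in H^1(\Omega)$ we have $\Psi^*\nabla\varphi=\nabla(\varphi\circ\Psi)$ on $\Omega_h$. By Lemma 3,
$$(\Psi^*\nabla\varphi,Rv)=-(\varphi\circ\Psi,\operatorname{div}_hv).\tag{24}$$
This vanishes for $v\in Z_h$. Since $u_h$ is determined by testing with $Z_h$, part (a) follows.

**Error equation.** Put $g=-\Delta u$ on $\mathbb R^d$ and $e=u-u_h$. Define
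$$\mathcal E(v)=(\nabla u,\nabla_hv)-(\Psi^*g,Rv)=\mathcal J(\nabla u,v)+(g,v-Rv)-(\Psi^*g-g,Rv).$$
Lemmas 6 and 7 give
$$|\mathcal E(v)|\lesssim h^s\|u\|_{s+1}\,\rho(v).\tag{25}$$
We have $f=\nu g+\nabla p$ on $\Omega\supset\Psi(\Omega_h)$. So (8) and (24) yield
$$\nu(\nabla_he,\nabla_hv)-(p\circ\Psi-p_h,\operatorname{div}_hv)=\nu\,\mathcal E(v)\qquad\forall v\in V_h.\tag{26}$$

**Energy estimate.** Take $w\in Z_h$ from Lemma 5(b), and put $v=u_h-w\in Z_h$. By (26), (25) and (15),
$$\|\nabla_hv\|^2=(\nabla_h(u-w),\nabla_hv)-\mathcal E(v)\lesssim h^s\|u\|_{s+1}\|v\|_{1,h}.$$
With (14) and Lemma 5(a), this gives
$$\|e\|_{1,h}+\mu(u_h)\lesssim h^s\|u\|_{s+1}.\tag{27}$$

**$L^2$ estimate.** Write $E=h^{s+1}\|u\|_{s+1}$. Let $e_0=u\circ\Theta-u_h^c\in H^1_0(\Omega_h)^d$, extended by zero. By (16), (17) and (27),
$$\|e-e_0\|+h\|e_0\|_1\lesssim E.$$

Let $(z,r)$ solve the Stokes problem on $\Omega$ with viscosity $1$ and load $e_0|_\Omega$. After extension, $\|z\|_2+\|r\|_1\lesssim\|e_0\|$. Put $\sigma=\nabla z-rI$, so that $-\operatorname{div}\sigma=e_0$ in $\Omega$. Then
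$$\|e_0\|^2=(\sigma,\nabla e_0)+\int_{\Omega_h\setminus\Omega}(e_0+\operatorname{div}\sigma)\cdot e_0 .$$
By (18), the last integral is $\lesssim h^{(k+1)/2}\|e_0\|_1\|e_0\|\lesssim E\|e_0\|$. Split the first term as
$$(\sigma,\nabla e_0)=(\sigma,\nabla(u\circ\Theta-u))+(\sigma,\nabla_h(u_h-u_h^c))+(\sigma,\nabla_he)=:T_1+T_2+T_3.$$

For $T_1$, let $u_0$ be the zero extension of $u|_\Omega$. The function $u_0\circ\Theta$ equals $u\circ\Theta$ on $\Omega_h$ and vanishes elsewhere. Hence
$$T_1=-\int_{\mathbb R^d}\operatorname{div}\sigma\cdot(u_0\circ\Theta-u_0)+\int_\Omega\sigma:\nabla u-\int_{\Omega_h}\sigma:\nabla u .$$
Apply (17) to $u_0$, and (18) to both $\sigma$ and $\nabla u$. This gives
$$|T_1|\lesssim h^{k+1}\|\sigma\|_1\|u\|_2\lesssim E\|e_0\|.$$

For $T_2$, note that $\mathcal J(\sigma,u_h^c)=0$. By Lemma 6, (16) and (27),
$$|T_2|=|\mathcal J(\sigma,u_h)-(\operatorname{div}\sigma,u_h-u_h^c)|\lesssim h\|\sigma\|_1\,\mu(u_h)\lesssim E\|e_0\|.$$

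For $T_3$, apply Lemma 5 to $z$ with $s=1$. It gives $z_h\in Z_h$ with $\|z-z_h\|_{1,h}+\rho(z_h)\lesssim h\|z\|_2$. By (26) and $\operatorname{div}_hu_h=0$,
$$T_3=(\nabla_h(z-z_h),\nabla_he)+\mathcal E(z_h)-(r,\operatorname{div}u).$$
These three terms are bounded by (27), (25) and (19), respectively, so $|T_3|\lesssim E\|e_0\|$.

Thus $\|e_0\|\lesssim E$, and hence $\|e\|\lesssim E$. Together with (27), this proves (b).

**Pressure estimate.** Let $q\in\tilde Q_h^0$ be $\Pi(p\circ\Psi\circ G)-p_h\circ G$ minus its mean, and take $v$ from Lemma 4. By (3) and (25)–(27),
$$\|q\|^2=(p\circ\Psi-p_h,\operatorname{div}_hv)=\nu(\nabla_he,\nabla_hv)-\nu\,\mathcal E(v)\lesssim\nu h^s\|u\|_{s+1}\|q\|.$$
By (17),
$$\|p\circ G-\Pi(p\circ\Psi\circ G)\|\lesssim\|(1-\Pi)(p\circ G)\|+\|p-p\circ\Psi\|\lesssim h^s\|p\|_s .$$
The triangle inequality gives (c). ∎

## 7. Loads in $H^{-1}$

For the conforming family, the regularity assumptions can be removed entirely. Take $\Psi$ as in (7). For $v\in V_h$, extended by zero, define $\Psi_*v$ by
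$$(\Psi_*v)\circ\Psi=D\Psi\,v/\det D\Psi.$$
Then $\Psi_*v\in H^1_0(\Omega)^d$, and it is divergence-free whenever $v$ is. For $f\in L^2$ we have $(\Psi^*f,v)=\langle f,\Psi_*v\rangle$. The latter expression defines the load in (8) for every $f\in H^{-1}(\Omega)^d$.

**Proposition 8.** *For family III with this load and any $f\in H^{-1}(\Omega)^d$,*
$$\|\nabla(u\circ\Psi-u_h)\|\lesssim\inf_{v\in V_h}\|\nabla(u\circ\Psi-v)\|+h^{k+1}\|\nabla u\|_\Omega .$$

*Proof.* For $v\in Z_h$, the weak Stokes equation gives $(\nabla u_h,\nabla v)=\int_\Omega\nabla u:\nabla\Psi_*v$. Since $\|\Psi-\mathrm{id}\|_{W^{2,\infty}}\lesssim h^{k+1}$, a change of variables gives
$$|(\nabla(u\circ\Psi-u_h),\nabla v)|\lesssim h^{k+1}\|\nabla u\|_\Omega\|\nabla v\|.$$
This proves the claim with the infimum taken over $Z_h$.

The chain rule gives $\|\operatorname{div}(u\circ\Psi)\|\lesssim h^{k+1}\|\nabla u\|_\Omega$. By Lemma 4, the $H^1$ distance from any $v\in V_h$ to $Z_h$ is therefore
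$$\lesssim\|\operatorname{div}v\|\lesssim\|\nabla(u\circ\Psi-v)\|+h^{k+1}\|\nabla u\|_\Omega.$$
So the infimum may be taken over $V_h$. ∎
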